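\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\mob}{\mathbf{m}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ent}{\mathcal{E}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\grd}{\nabla_z}
\newcommand{\hess}{\nabla^2_z}
\newcommand{\zref}{{\bar z}}
\newcommand{\ev}{\mathsf{e}}
\newcommand{\measm}{\mathscr{M}(\R;S)}
\newcommand{\inn}[1]{\mathrm{int}(#1)}
\newcommand{\dual}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

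\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Zinsl and Matthes on global weak solutions to systems of degenerate drift-diffusion equations on $\R$. The approximate problem is an ordinary differential equation in $\R^N$, a single differential inequality provides all a priori bounds, and the solution is obtained in the one limit $N\to\infty$. Both classes of initial data are covered and all conclusions are recovered, including H\"older continuity in the transport distance, conservation of mass and finiteness of the second moment. The proof uses no time discretization, geodesic convexity, topological fixed point theorem or abstract compactness theorem of Aubin--Lions type.
\end{abstract}

\title[A short existence proof for degenerate diffusion systems]{A short existence proof for systems of degenerate diffusion equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
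\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The evolution system and its entropy structure}

We study the initial value problem
\begin{align}\label{eq:pde}
\partial_t\mu=\partial_x\big(\M(\mu)\hess f(\mu)\partial_x\mu+\M(\mu)\partial_x\eta\big),\qquad \mu(0)=\mu^0,
\end{align}
for a function $\mu$ on $[0,\infty)\times\R$ with values in a cuboid $S=[S^\ell,S^r]\subset\R^n$. The mobility $\M=(\hess h)^{-1}$ is diagonal and degenerates on $\partial S$, the uniformly convex function $f$ couples the components, and $\eta$ is an external potential.

Zinsl and Matthes \cite[Thm.~6.10]{ZM} proved that \eqref{eq:pde} has a global weak solution for two classes of data: (A) $\mu^0-S^\ell$ has finite mass and second moment; (B) $\mu^0$ is an $L^2$-perturbation of an interior point of $S$. Their solution has a square integrable gradient and is $\frac12$-H\"older continuous in time for the transport distance $\W_\M$ generated by $\M$. Our purpose is to prove this result, restated in full as Theorem~\ref{thm:exist}, by elementary means.

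As in \cite{ZM}, the gradient bound originates in the formal identity
\begin{align}\label{eq:formal}
-\frac{\mathrm d}{\mathrm dt}\int_\R h(\mu)\dd x=\int_\R\partial_x\mu^\tT\big(\hess f(\mu)\partial_x\mu+\partial_x\eta\big)\dd x .
\end{align}
The task is to find an approximation that is easy to solve, takes values in $S$, and respects \eqref{eq:formal}.

\subsection{Known constructions}

The proof in \cite{ZM} runs the minimizing movement scheme in $\W_\M$, and so needs the compactness and semicontinuity theory of that distance. The gradient bound and the weak formulation come from the flow interchange lemma \cite{MMS}. This requires evolution variational inequalities for two auxiliary flows, one of which has to be constructed first. Strong convergence is obtained from the compactness theorem of Rossi and Savar\'e \cite{RS}.

On bounded domains, systems with an identity like \eqref{eq:formal} are usually treated by J\"ungel's boundedness-by-entropy method \cite{J}, which builds on Burger \emph{et al.} \cite{BDPS}. Its unknown is the \emph{entropy variable} $\grd h(\mu)$, so that the constraint $\mu\in S$ holds automatically. The construction combines an implicit Euler scheme, an elliptic regularization, a fixed point argument and a discrete Aubin lemma; data touching $\partial S$ call for a further approximation. Braukhoff, Perugia and Stocker \cite{BPS} replace the time steps by a regularized space-time Galerkin method, which uses the Leray--Schauder theorem, two successive limits and the div-curl lemma. The theorems of \cite{J,BPS} do not cover \eqref{eq:pde} on $\R$. To reach it along those lines, one would still have to include the drift and exhaust the line by bounded intervals, with uniform estimates.

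\subsection{Construction of solutions by an ordinary differential equation}

We keep the entropy variable and make the ansatz
\begin{align*}
\grd h(\mu_N(t,x))=\theta(x)+\sum_{k=1}^Nc_k(t)\rho_k(x),
\end{align*}
with test functions $\rho_k$ and a fixed profile $\theta$. We test \eqref{eq:pde} with $\rho_1,\dots,\rho_N$ and add $\dot c_k/N$ to the left-hand side of the $k$th equation. The result is an ordinary differential equation for $c$. Three observations keep the rest of the proof short.
\begin{itemize}
\item The extra term contributes $|c|^2/(2N)$ to the entropy. This excludes blow-up and also forces $c_k/N\to0$, so the regularization disappears together with the discretization.
\item The profile $\theta$ takes care of the behaviour at infinity. It is constant in case (B) and a parabola in case (A), where it builds the second moment into the entropy. After that choice, the construction is the same in both cases and takes place directly on $\R$.
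\item The solution and its flux are a competitor in the infimum that defines $\W_\M$. H\"older continuity thus follows from the gradient bound, and nothing about $\W_\M$ is needed beyond its definition.
\end{itemize}

The building blocks have precedents. Galerkin methods in entropy variables are studied by Egger \cite{E}. Mucha, Pokorn\'y and Zatorska \cite{MPZ} put a small multiple of the entropy variable under the time derivative in the Galerkin layer of a multi-level scheme for mixtures, and Braukhoff, Huber and J\"ungel \cite{BHJ} use an infinite-dimensional regularization of this type for stochastic cross-diffusion systems. Our map $P$ and the modified entropy in Section~\ref{subsec:approx} have the same form as in the regularized moment closure of Alldredge, Frank and Hauck \cite{AFH} for kinetic equations. The convexity bound on the initial entropy also appears in \cite{BPS}. Controlling the negative part of an entropy by a moment is standard, see \cite{JKO}, and our compactness step is a variant of Hopf's argument \cite{H}. The contribution of this paper is to combine these devices into a one-parameter scheme on the line that yields the whole theorem.

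\subsection{Plan of the paper}

Section~\ref{sec:pre} fixes the notation and recalls the definition of $\W_\M$. Section~\ref{sec:weak} contains the proof: the entropy is set up in Section~\ref{subsec:sett}, the approximate problem is solved in Section~\ref{subsec:approx}, and the limit is taken in Section~\ref{subsec:limit}. No result of the papers cited above is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

We write $\measm$ for the set of measurable maps $\R\to S$, and $\dual{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R;\R^n)$. Let $\ev:=(1,\dots,1)^\tT\in\R^n$. The mass and the second moment of a function $u:\R\to\R^n$ with nonnegative components are
\begin{align*}
\|u\|_{L^1}=\int_\R\ev^\tT u\dd x,\qquad \boldsymbol\ell_2(u)=\int_\R x^2\,\ev^\tT u\dd x .
\end{align*}
The letter $C$ denotes positive constants that depend only on the data of the problem, and $C_T$ may depend in addition on a time horizon $T$. Neither depends on $N$.

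\subsection{The transport distance}

The following definition from \cite{ZM} extends the scalar one of \cite{DNS}. Let $\phi:S\times\R^n\to[0,\infty]$ be the lower semicontinuous envelope of the function $(z,p)\mapsto p^\tT\M(z)^{-1}p$ on $\inn S\times\R^n$. For $\mu_0,\mu_1\in\measm$, set
\begin{align}\label{eq:W}
\W_\M(\mu_0,\mu_1)^2:=\inf\int_0^1\int_\R\phi(\hat\mu,\hat w)\dd x\dd r .
\end{align}
The infimum runs over all weakly$\ast$ continuous curves $\hat\mu:[0,1]\to\measm$ from $\mu_0$ to $\mu_1$ and all Borel functions $\hat w\in L^1_{\rm loc}([0,1]\times\R;\R^n)$ with $\partial_r\hat\mu+\partial_x\hat w=0$ in the sense of distributions. Weak$\ast$ continuity refers to continuous test functions of compact support.

\section{Existence of weak solutions}\label{sec:weak}

\subsection{Setting and basic properties}\label{subsec:sett}

Our hypotheses are those of \cite[Sect.~6]{ZM}. Let $S=\prod_{j=1}^nI_j$ with $I_j=[S^\ell_j,S^r_j]$ and $S^\ell_j<S^r_j$. Let $h(z)=\sum_jh_j(z_j)$, where for each $j$:
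\begin{itemize}
\item[(H0)] $h_j$ is H\"older continuous on $I_j$ and smooth in its interior;
\item[(H1)] $h_j$ is strictly convex;
\item[(H2)] $h_j''$ tends to $+\infty$ at both endpoints of $I_j$;
\item[(H3)] $\mob_j:=1/h_j''$ is concave and extends to a function in $C^2(I_j)$.
\end{itemize}
The mobility is $\M(z):=\operatorname{diag}(\mob_1(z_1),\dots,\mob_n(z_n))$, so that $\M=(\hess h)^{-1}$ on $\inn S$. Further, $\eta\in C_c^\infty(\R;\R^n)$, and
\begin{itemize}
\item[(F)] $f$ is smooth on the closed set $S$, and $\hess f\ge C_f\mathrm{Id}$ there for some $C_f>0$.
\end{itemize}
The initial datum $\mu^0\in\measm$ and the \emph{reference state} $\zref$ satisfy one of the following:
\begin{itemize}
\item[(A)] $\zref=S^\ell$, $\|\mu^0-\zref\|_{L^1}<\infty$ and $\boldsymbol\ell_2(\mu^0-\zref)<\infty$;
\item[(B)] $\zref\in\inn S$ and $\mu^0-\zref\in L^2(\R;\R^n)$.
\end{itemize}

\begin{lemma}[Properties of $h$]\label{lemma:h}
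The function $h$ and its mobility satisfy:
\begin{enumerate}[(a)]
\item $\M$ is Lipschitz continuous on $S$, $\M(S^\ell)=0$, and $\hess h\ge C^{-1}\mathrm{Id}$ on $\inn S$.
\item $\grd h$ has a smooth inverse $U:\R^n\to\inn S$, whose Jacobian is $\M\circ U$.
\item $|h(z)-h(S^\ell)|\le C|z-S^\ell|^{1/2}$ for all $z\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\mob_j$ is Lipschitz continuous, concave, positive inside $I_j$ and zero at the endpoints. This gives (a). It also gives $C^{-1}d\le\mob_j\le Cd$, where $d$ is the distance to $\partial I_j$. Since $h_j''\ge1/(Cd)$ is integrable at neither endpoint, $h_j'$ is a diffeomorphism from $\inn{I_j}$ onto $\R$, which proves (b). Since $h_j''\le C/d$, we have $|h_j'|\le C(1+|\log d|)$. Hence $h_j'\in L^2(I_j)$, and (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{definition}[Profile and entropy]
For $x\in\R$ and $z\in S$, let
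\begin{align*}
&\text{(A)}&\theta(x)&:=-(1+x^2)\,\ev,& q(x,z)&:=(1+x^2)\,\ev^\tT(z-\zref),\\
&\text{(B)}&\theta(x)&:=\grd h(\zref),& q(x,z)&:=|z-\zref|^2,
\end{align*}
and in both cases $g(x,z):=h(z)-h(\zref)-\theta(x)^\tT(z-\zref)$. For $\mu\in\measm$, put
\begin{align*}
\calH(\mu):=\int_\R g(x,\mu(x))\dd x,\qquad \calQ(\mu):=\int_\R q(x,\mu(x))\dd x\in[0,\infty].
\end{align*}
\end{definition}

In either case, the hypothesis on the initial datum says exactly that $\calQ(\mu^0)<\infty$.

\begin{prop}[Properties of the entropy (A)+(B)]\label{prop:H}
The functional $\calH$ is well defined on $\measm$ with values in $(-\infty,\infty]$. There is a constant $C_0$ such that for all $\mu\in\measm$,
\begin{gather}
C^{-1}\big(1+\calQ(\mu)\big)\le\calH(\mu)+C_0\le C\big(1+\calQ(\mu)\big),\label{eq:HQ}\\
\|\mu-\zref\|^2+\|\M(\mu)\partial_x\theta\|^2\le C\calQ(\mu).\label{eq:Q}
\end{gather}
Moreover, $\calQ(U\circ\theta)<\infty$.
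\end{prop}

\begin{proof}
(A) The quantity $\sigma:=\ev^\tT(z-\zref)$ is bounded on $S$, and $|z-\zref|\le\sigma$. By Lemma~\ref{lemma:h}(c) and Young's inequality,
\begin{align*}
|g(x,z)-q(x,z)|=|h(z)-h(\zref)|\le C\sqrt\sigma\le\frac12q(x,z)+\frac{C}{1+x^2}.
\end{align*}
So the negative part of $g(\cdot,\mu)$ is integrable, and \eqref{eq:HQ} follows by integration. Lemma~\ref{lemma:h}(a) gives $|z-\zref|^2+|\M(z)\partial_x\theta|^2\le C(1+x^2)\sigma^2\le Cq$, hence \eqref{eq:Q}.

(B) Here $C^{-1}q\le g\le Cq$. The lower bound is the uniform convexity of $h$. The upper bound holds near $\zref$ by Taylor's theorem, and elsewhere because $g$ is bounded. This gives \eqref{eq:HQ}, and \eqref{eq:Q} is trivial since $\partial_x\theta=0$.

In both cases, $\grd g=\grd h-\theta$, so $U(\theta(x))$ minimizes the convex function $g(x,\cdot)$. As $g(x,\zref)=0$, we get $\calH(U\circ\theta)\le0$, and \eqref{eq:HQ} yields the last claim.
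\end{proof}

\subsection{Approximate solution}\label{subsec:approx}

With the abbreviations
\begin{align*}
v[\mu]:=\hess f(\mu)\partial_x\mu+\partial_x\eta,\qquad w[\mu]:=-\M(\mu)v[\mu],
\end{align*}
the equation in \eqref{eq:pde} reads $\partial_t\mu+\partial_xw[\mu]=0$. Fix a sequence $(\rho_k)_{k\in\N}$ in $C_c^\infty(\R;\R^n)$ that is dense in $H^1(\R;\R^n)$; it need not be linearly independent. For $N\in\N$ and $c\in\R^N$, define
\begin{align*}
\rho^c:=\sum_{k=1}^Nc_k\rho_k,\qquad u^c:=U\circ(\theta+\rho^c).
\end{align*}
The function $u^c$ is smooth in $(c,x)$ and has values in $\inn S$. It agrees with $U\circ\theta$ outside a compact set that does not depend on $c$, so $\calQ(u^c)<\infty$. By construction,
\begin{align}\label{eq:chain}
\grd g(\cdot,u^c)=\rho^c,\qquad \M(u^c)\partial_x\rho^c=\partial_xu^c-\M(u^c)\partial_x\theta .
\end{align}
In particular, $u^c-\zref\in H^1(\R;\R^n)$ by \eqref{eq:Q}.

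\begin{prop}[Approximate solution and a priori estimate (A)+(B)]\label{prop:approx}
For each $N\in\N$, there is a smooth curve $c:[0,\infty)\to\R^N$ such that $\mu_N(t):=u^{c(t)}$ satisfies
\begin{align}\label{eq:scheme}
\dual{\mu_N(t)-\mu^0}{\rho_k}+\frac{c_k(t)}N=\int_0^t\dual{w[\mu_N]}{\partial_x\rho_k}\dd s\qquad\text{for } t\ge0,\ 1\le k\le N.
\end{align}
For all $T>0$ and $t\in[0,T]$,
\begin{align}\label{eq:apriori}
\calQ(\mu_N(t))+\frac{|c(t)|^2}{N}+\int_0^t\|\partial_x\mu_N\|^2\dd s\le C_T .
\end{align}
\end{prop}

\begin{proof}
\underline{Step 1:} Local existence. Define smooth maps $P,G:\R^N\to\R^N$ by
\begin{align*}
P_k(c):=\dual{u^c-\mu^0}{\rho_k}+\frac{c_k}N,\qquad G_k(c):=\dual{w[u^c]}{\partial_x\rho_k}.
\end{align*}
The Jacobian $\mathrm DP(c)$ has the entries $\dual{\M(u^c)\rho_l}{\rho_k}+\delta_{kl}/N$. It is symmetric and bounded below by $N^{-1}\mathrm{Id}$. Thus $P$ is the gradient of a uniformly convex function on $\R^N$, and it vanishes at the minimizer $c^0$ of that function. Let $c$ be the maximal solution of
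\begin{align*}
\dot c=\mathrm DP(c)^{-1}G(c),\qquad c(0)=c^0 .
\end{align*}
On its interval of existence, $P(c(t))=\int_0^tG(c)\dd s$, which is \eqref{eq:scheme}.

\smallskip\noindent
\underline{Step 2:} Entropy estimate. Let
\begin{align*}
Y(t):=\calH(\mu_N(t))+C_0+\frac{|c(t)|^2}{2N}.
\end{align*}
By convexity of $g(x,\cdot)$, by \eqref{eq:chain}, and because $P(c^0)=0$,
\begin{align*}
\calH(\mu^0)-\calH(\mu_N(0))\ge\big\langle\rho^{c^0},\mu^0-\mu_N(0)\big\rangle=\frac{|c^0|^2}N .
\end{align*}
Hence $Y(0)\le\calH(\mu^0)+C_0<\infty$. Since $\mu_N$ depends on $t$ only within a fixed compact subset of $\R$, we may differentiate under the integral. Both identities in \eqref{eq:chain} then give
\begin{align*}
\dot Y&=\dual{\partial_t\mu_N}{\rho^c}+\frac{c^\tT\dot c}N=c^\tT\frac{\mathrm d}{\mathrm dt}P(c)=c^\tT G(c)\\
&=-\dual{v[\mu_N]}{\M(\mu_N)\partial_x\rho^c}
=-\dual{\hess f(\mu_N)\partial_x\mu_N+\partial_x\eta}{\partial_x\mu_N-\M(\mu_N)\partial_x\theta}.
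\end{align*}
We use $C_f\mathrm{Id}\le\hess f\le C\,\mathrm{Id}$ and Young's inequality, and then \eqref{eq:Q} and \eqref{eq:HQ}:
\begin{align*}
\dot Y+\frac{C_f}2\|\partial_x\mu_N\|^2\le C\big(\|\partial_x\eta\|^2+\|\M(\mu_N)\partial_x\theta\|^2\big)\le C\big(1+\calQ(\mu_N)\big)\le CY .
\end{align*}
Gronwall's lemma and \eqref{eq:HQ} yield \eqref{eq:apriori} for as long as $c$ exists. In particular, $c$ stays bounded on bounded time intervals, so it exists for all $t\ge0$.
\end{proof}

\subsection{Passage to the limit}\label{subsec:limit}

\begin{prop}[The limit $N\to\infty$ (A)+(B)]\label{prop:limit}
There is a measurable function $\mu:[0,\infty)\times\R\to S$ such that
\begin{align}\label{eq:bounds}
\sup_{0\le t\le T}\calQ(\mu(t))+\int_0^T\|\partial_x\mu\|^2\dd t\le C_T\qquad\text{for all }T>0,
\end{align}
and
\begin{align}\label{eq:weak}
\dual{\mu(t)-\mu^0}{\rho}=\int_0^t\dual{w[\mu]}{\partial_x\rho}\dd s\qquad\text{for all }t\ge0,\ \rho\in H^1(\R;\R^n).
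\end{align}
\end{prop}

\begin{proof}
\underline{Step 1:} Weak convergence at every time. By \eqref{eq:apriori}, the fluxes $w[\mu_N]$ are bounded in $L^2((0,T)\times\R)$ for each $T$. We pass to a diagonal subsequence along which they converge weakly in all these spaces to some $w$. Fix $t\in[0,T]$. Since $|c_k(t)|/N\le C_TN^{-1/2}$, equation \eqref{eq:scheme} shows that
\begin{align*}
\dual{\mu_N(t)-\mu^0}{\rho_k}\to\int_0^t\dual{w}{\partial_x\rho_k}\dd s\qquad\text{for each }k.
\end{align*}
The functions $\mu_N(t)-\zref$ are bounded in $L^2$ by \eqref{eq:Q}, and the $\rho_k$ are dense in $L^2$. So, with no further extraction, they converge weakly in $L^2$ to a limit $\mu(t)-\zref$. By density of the $\rho_k$ in $H^1$, \eqref{eq:weak} holds with $w$ in place of $w[\mu]$. The set $\{u-\zref:u\in\measm,\ \calQ(u)\le C_T\}$ is convex, and it is closed in $L^2$ by Fatou's lemma. It is therefore weakly closed, whence $\mu(t)\in\measm$ and $\calQ(\mu(t))\le C_T$.

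\smallskip\noindent
\underline{Step 2:} Strong convergence. Let $D=(0,T)\times(-R,R)$ with $T,R>0$, and consider the spatial averages $A_\delta u(x):=\delta^{-1}\int_x^{x+\delta}u\dd y$. For fixed $\delta>0$, Step~1 shows that $A_\delta\mu_N$ converges at every point $(t,x)$. These functions have values in $S$, so they converge in $L^2(D)$ as well. On the other hand,
\begin{align*}
\int_0^T\|\mu_N-A_\delta\mu_N\|^2\dd t\le\delta^2\int_0^T\|\partial_x\mu_N\|^2\dd t\le C_T\delta^2
\end{align*}
for all $N$. Hence $(\mu_N)$ is a Cauchy sequence in $L^2(D)$. A subsequence converges in $L^2(-R,R)$ for almost every $t$, so the limit is $\mu$ by Step~1. In particular, $\mu$ can be regarded as a measurable function of $(t,x)$.

\smallskip\noindent
\underline{Step 3:} Identification of the flux. By Step~2 and \eqref{eq:apriori}, $\partial_x\mu_N\rightharpoonup\partial_x\mu$ in $L^2((0,T)\times\R)$, which completes the proof of \eqref{eq:bounds}. The maps $\M$ and $\M\hess f$ are Lipschitz continuous on $S$, so their compositions with $\mu_N$ converge strongly in $L^2(D)$. Therefore $w[\mu_N]\rightharpoonup w[\mu]$ in $L^1(D)$ for every $D$, and $w=w[\mu]$.
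\end{proof}

The theorem can now be read off from \eqref{eq:bounds} and \eqref{eq:weak}.

\begin{thm}[Existence of weak solutions; Zinsl and Matthes]\label{thm:exist}
Assume \textup{(H0)--(H3)} and \textup{(F)}, and let $\eta\in C_c^\infty(\R;\R^n)$. If $\mu^0\in\measm$ satisfies \textup{(A)} or \textup{(B)}, then \eqref{eq:pde} has a distributional solution $\mu:[0,\infty)\times\R\to S$ with $\mu(0)=\mu^0$ such that, for every $T>0$,
\begin{align}
\mu&\in C^{1/2}\big([0,T];(\measm,\W_\M)\big),\label{eq:holder}\\
\mu-\zref&\in L^\infty\big([0,T];L^2(\R;\R^n)\big)\cap L^2\big([0,T];H^1(\R;\R^n)\big).\label{eq:reg}
\end{align}
In case \textup{(A)}, the mass of each component of $\mu-\zref$ is conserved, and for all $t\ge0$,
\begin{align*}
\|\mu(t)-\zref\|_{L^1}=\|\mu^0-\zref\|_{L^1},\qquad\boldsymbol\ell_2(\mu(t)-\zref)<\infty .
\end{align*}
\end{thm}

\begin{proof}
Take $\mu$ from Proposition~\ref{prop:limit}. The bounds \eqref{eq:bounds} and \eqref{eq:Q} give \eqref{eq:reg}, and they show that $v:=v[\mu]$ and $w:=w[\mu]$ belong to $L^2((0,T)\times\R)$. By \eqref{eq:weak}, the curve $\mu-\zref$ is weakly continuous in $L^2$, $\mu(0)=\mu^0$, and $\partial_t\mu+\partial_xw=0$ in the sense of distributions. This is \eqref{eq:pde}.

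To prove \eqref{eq:holder}, note that
\begin{align*}
\phi(z,\M(z)y)\le y^\tT\M(z)y\le C|y|^2\qquad\text{for all }z\in S,\ y\in\R^n.
\end{align*}
Indeed, the first inequality is an equality for $z\in\inn S$, and it extends to $\partial S$ because $\M$ is continuous and $\phi$ is lower semicontinuous. Let $0\le s<t\le T$ and choose a Borel representative of $w$. The pair
\begin{align*}
\hat\mu(r):=\mu\big(s+r(t-s)\big),\qquad\hat w(r):=(t-s)\,w\big(s+r(t-s)\big),\qquad r\in[0,1],
\end{align*}
is admissible in \eqref{eq:W}. As $w=-\M(\mu)v$, we obtain
\begin{align*}
\W_\M(\mu(s),\mu(t))^2\le C(t-s)\int_s^t\|v(\tau)\|^2\dd\tau\le C_T(t-s).
\end{align*}

In case (A), $\calQ(\mu(t))$ is the sum of the mass and the second moment of $\mu(t)-\zref$, so both are finite. Let $\chi\in C_c^\infty(\R;\R^n)$ and insert $\rho(x)=\chi(x/R)$ into \eqref{eq:weak}. The right-hand side tends to zero as $R\to\infty$, because $\|\partial_x\rho\|=R^{-1/2}\|\partial_x\chi\|$. By dominated convergence, $\chi(0)^\tT\int_\R(\mu(t)-\mu^0)\dd x=0$. Since $\chi(0)\in\R^n$ is arbitrary, each component keeps its mass.
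\end{proof}

We close with two by-products of the argument.

\begin{remark}[Energy identity]
The construction in \cite{ZM} is driven by the energy
\begin{align*}
\ent(\mu)=\int_\R\big[f(\mu)-f(\zref)-\grd f(\zref)^\tT(\mu-\zref)+\eta^\tT\mu\big]\dd x .
\end{align*}
We have not used it, but its dissipation can be recovered afterwards. The averages $A_\delta\mu$ have values in $S$ and satisfy $\partial_tA_\delta\mu=-\partial_xA_\delta w\in L^2((0,T)\times\R)$. The chain rule gives $\ent(A_\delta\mu(t))-\ent(A_\delta\mu^0)=\int_0^t\dual{v[A_\delta\mu]}{A_\delta w}\dd s$. As $\delta\to0$, we have $A_\delta u\to u$ for every $u\in L^2$. Since $\hess f$ is bounded and continuous, it follows that
\begin{align*}
\ent(\mu(t))+\int_0^t\dual{v}{\M(\mu)v}\dd s=\ent(\mu^0)\qquad\text{for all }t\ge0 .
\end{align*}
\end{remark}

\begin{remark}[Coupled mobilities]
The diagonal form of $\M$ entered only through Lemma~\ref{lemma:h}. Apart from that lemma, we used that $S$ is compact and convex, that $z\ge S^\ell$ componentwise on $S$, that $h$ is continuous on $S$ and smooth inside, and that $\M=(\hess h)^{-1}$. The same proof therefore applies to the volume filling mobility $\M(z)=\operatorname{diag}(z)-zz^\tT$ of \cite[Sect.~3.3]{ZM} on the simplex $S=\{z\ge0:\ \ev^\tT z\le1\}$, with $S^\ell=0$. There
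\begin{align*}
h(z)=\sum_{j=1}^nz_j\log z_j+(1-\ev^\tT z)\log(1-\ev^\tT z),\qquad U_j(p)=\frac{e^{p_j}}{1+\sum_ie^{p_i}},
\end{align*}
and the three statements of Lemma~\ref{lemma:h} are immediate from these formulas.
\end{remark}

\end{document}
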